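\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Low-degree testing on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a low-degree test for algebraic geometry codes on an arbitrary normal projective variety $X$ over $\F_q$. The agreement of a word with the sections of $\mathcal O(d)$ on $X$ equals, up to $\eps$, its average agreement with the sections on a random linear curve section, provided $q\ge d\,(2\deg X/\eps)^c$. The constant $c$ is absolute. We obtain a similar theorem for rational functions. We also show that if the plane sections of a set of $O(q^{N-1})$ points in $\F_q^N$ have many points on irreducible curves of small degree, then the set has many points on an irreducible hypersurface of small degree. All three results follow from a theorem on gluing algebraic functions given on lines.
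\end{abstract}

\tableofcontents

\section*{Introduction}

Testing a function $f\colon\F_q^n\to\F_q$ for being a polynomial of degree at most $d$ by restricting it to lines goes back to R.~Rubinfeld and M.~Sudan \cite{RuS}. Building on the work of A.~Polishchuk and D.~Spielman \cite{PS}, K.~Friedl and M.~Sudan \cite{FS} proved that $f$ is close to a polynomial if it is close to one on an average line, over fields of size linear in $d$. The case of small agreement is harder. It was treated by S.~Arora and M.~Sudan \cite{AS} and, with planes in place of lines, by R.~Raz and S.~Safra \cite{RaS}. P.~Harsha, M.~Kumar, R.~Saptharishi and M.~Sudan \cite{HKSS} extended the line test for small agreement to fields of size linear in $d$, with constants independent of $n$.

These are results on Reed--Muller codes. Following V.D.~Goppa, S.G.~Vl\u{a}du\c{t} and Yu.I.~Manin \cite{VM}, one attaches a code to any projective variety $X\subset\PP^N$ over $\F_q$ by evaluating $H^0(X,\mathcal O(d))$ on $X(\F_q)$. When $\dim X\ge2$, these codes are much less understood than codes on curves, see the survey \cite{Li}. One motivation for them, stressed in \cite{CLP}, is their local structure: a codeword restricts to a codeword on every curve in $X$. This leads to the following question.

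\begin{quote}
\itshape Does the low-degree test hold on every normal projective variety? That is, if a word agrees with sections on an $\eps$-fraction of an average curve section of $X$, does it agree with one global section on about an $\eps$-fraction of $X(\F_q)$?
\end{quote}

The results known to us in this direction require a special structure on $X$. Tests on products are results on tensor codes, see E.~Ben-Sasson and M.~Sudan \cite{BS}, and S.~Garg, M.~Sudan and G.~Wu \cite{GSW} for products of two algebraic geometry codes. D.~Kazhdan and T.~Ziegler \cite{KZ} studied functions on varieties of high rank by means of the affine subspaces contained in them. A general variety is not a product and contains no lines.

The question does not reduce to the case of $\PP^n$ by taking traces along a finite projection $X\to\PP^n$. A word has values only at the rational points of a fiber, and it may be correct at only one of them.

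\subsection*{Main results}

In this article we answer the question positively. By a variety we mean a geometrically integral one. A {\it word of degree $d$} on $X$ assigns to each $P\in X(\F_q)$ an element of the fiber of $\mathcal O(d)$ at $P$. For a closed subscheme $Y\subset X$, let $\agr(f,Y)$ be the largest fraction of points of $Y(\F_q)$ at which the word $f$ coincides with an element of $H^0(Y,\mathcal O(d))$. We put $\agr(f,Y)=1$ if $Y(\F_q)$ is empty. If $\dim X=n$, a {\it random curve section} is $C=X\cap\Pi$, where $\Pi$ is a uniformly random $\F_q$-rational linear subspace of codimension $n-1$.

In all statements $c$ is an absolute constant, $0<\eps\le1$, and $d,D,K$ are positive integers.

\begin{thmintr}[Theorem \ref{ThmSections}]\label{intr1}
Let $X\subset\PP^N$ be a normal projective variety over $\F_q$ of dimension $n\ge2$ and degree $\Delta$. Assume that $q\ge d\,(2\Delta/\eps)^c$. Then for every word $f$ of degree $d$ and a random curve section $C$,
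$$\big|\,\E\agr(f,C)-\agr(f,X)\,\big|\le\eps .$$
\end{thmintr}

The bound on $q$ does not involve $n$, $N$ or the characteristic, and $d$ may be proportional to $q$. As a consequence, there is a test with $d\Delta+2$ queries which accepts all codewords and accepts any word $f$ with probability at most $\agr(f,X)+2\eps$ (corollary \ref{CorQueries}).

One need not prescribe the poles of the functions on the curves. Define the degree of a rational function on a projective variety as the degree of its polar divisor on the normalization. For $f\colon X(\F_q)\to\overline{\F}_q$ and a geometrically irreducible $Y\subset X$, let $\rat_D(f,Y)$ be the largest fraction of points of $Y(\F_q)$ at which one element of $\overline{\F}_q(Y_{\mathrm{red}})$ of degree at most $D$ is defined and equal to $f$. For other $Y$, or if $Y(\F_q)$ is empty, put $\rat_D(f,Y)=1$.

\begin{thmintr}[Theorem \ref{ThmRational}]
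Let $X\subset\PP^N$ be a projective variety over $\F_q$ of dimension $n\ge2$ and degree $\Delta$. Assume that $q\ge D\,(2\Delta/\eps)^c$. Then for every $f\colon X(\F_q)\to\overline{\F}_q$,
$$\E\rat_D(f,C)\le\rat_{(1+\eps)D}(f,X)+\eps .$$
\end{thmintr}

For $\eps<1/D$ there is no loss in the degree. The variety itself can also be unknown. For a set $\Sigma\subset\F_q^N$ and an affine subspace $\Lambda$ of dimension $r$, put
$$w_D(\Sigma,\Lambda)=q^{1-r}\max_V|\Sigma\cap V|,$$
where $V$ runs over irreducible hypersurfaces of degree at most $D$ in $\Lambda$ over $\overline{\F}_q$.

\begin{thmintr}[Theorem \ref{ThmSets}]
Let $N\ge3$ and let $\Sigma\subset\F_q^N$ be a set with $|\Sigma|\le Kq^{N-1}$. Assume that $q\ge(2KD/\eps)^c$. Then for a random affine plane $\Lambda$,
$$\E\,w_D(\Sigma,\Lambda)\le w_D(\Sigma,\A^N)+\eps .$$
\end{thmintr}

These results are deduced from theorem \ref{ThmGluing}, which glues multivalued algebraic functions given on lines. To prove it, we restrict the functions to a thickening of one point. We show that their Taylor coefficients depend polynomially on the direction of the line, first inside a plane and then globally. The resulting jet is then algebraized.

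The passage from planes to the whole space uses the main theorem of \cite{HKSS}, so for $X=\PP^n$ theorem \ref{intr1} gives nothing new. The argument in a plane follows the scheme of interpolation and Hensel lifting from \cite{AS} and \cite{HKSS}, with a random choice of lines as in \cite{GK}. To keep $q$ linear in $d$, we count zeros of determinants with multiplicities, an idea used for resultants in \cite{PS}. We do not optimize $c$. Since $q$ has to exceed a power of $\Delta$, our results do not cover families of varieties of growing degree over a fixed field.

\section{Preliminaries}

In this section we fix notation and study restrictions of polynomials to lines. Put $\Omega=\overline{\F}_q$ and let $n\ge2$. Lines and planes in $\A^n$ are affine and defined over $\F_q$, and random objects are chosen uniformly. We denote by $\ell(x,v)$ the line with parametrization $x+tv$. If $x$ and $v\ne0$ are random, then $\ell(x,v)$ is a random line.

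Constants in $O(\cdot)$ are absolute. The constant $c$ may change from one statement to another, and in each proof it is chosen after all the other constants.

\subsection{Polynomials and lines}

A non-zero polynomial of degree $k$ in $n$ variables over $\Omega$ has at most $kq^{n-1}$ zeros in $\F_q^n$, counted with multiplicities \cite{DKSS}. In particular, it vanishes identically on at most a $k/q$-fraction of lines.

\begin{lemma}\label{LemmaRank}
Let $\mathbf M(v)$ be a matrix with $R$ columns whose entries are polynomials of degree at most $J$ in $v=(v_1,\ldots,v_n)$. Let $s>0$. Then the fraction of $v\in\F_q^n$ at which the rank is less than the generic rank by at least $s$ is at most $RJ/(sq)$.
\end{lemma}
\begin{proof}
Take a non-zero minor of the largest size. Its degree is at most $RJ$. At each point in question the corresponding square matrix has corank at least $s$, so the minor vanishes there with multiplicity at least $s$.
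\end{proof}

For a real function $h$ on $\F_q^n$, denote by $\bar h$ its average and by $\bar h(\ell)$ its average over a line $\ell$.

\begin{lemma}\label{LemmaSampling}
If $0\le h\le K$, then $|\bar h(\ell)-\bar h|\le\eta$ for all but a $K^2/(\eta^2q)$-fraction of lines.
\end{lemma}
\begin{proof}
Two distinct random points of a random line form a random pair of distinct points. The covariance of the values of $h$ at such a pair is non-positive. Hence the variance of $\bar h(\ell)$ is at most $K^2/q$, and we apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{LemmaDivision}
Let $a\ne0$ and $b$ be polynomials of degree at most $k$, where $k\ge1$. Assume that on at least a $4(k+e)/q$-fraction of lines the restriction of $a$ is non-zero and the restriction of $b/a$ is a polynomial of degree at most $e$. Then $b/a$ is a polynomial of degree at most $e$.
\end{lemma}
\begin{proof}
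Such lines $\ell(x,v)$ account for at least a $3(k+e)/q$-fraction of all pairs $(x,v)\in\F_q^n\times\F_q^n$. Hence there is an $x$ with $a(x)\ne0$ for which they account for more than a $(k+e)/q$-fraction of all $v$. The homogeneous parts of degrees $e+1,\ldots,e+k$ of the Taylor series of $b/a$ at $x$ vanish at these $v$, so they are zero. Let $b_0$ be the sum of the parts of degree at most $e$. Then $b-ab_0$ has degree at most $k+e$ and vanishes at $x$ to order greater than $k+e$. Thus $b=ab_0$.
\end{proof}

We will use the line test for polynomials in the following form.

\begin{thm}[\cite{HKSS}]\label{ThmHKSS}
There are absolute constants $c_0,\tau>0$ with the following property. Let $J\ge1$ and $f\colon\F_q^n\to\F_q$. Let $\alpha$ be the average over all lines of the largest fraction of points of the line at which $f$ agrees with a polynomial of degree at most $J$. If $\alpha\ge c_0(J/q)^\tau$, then some polynomial of degree at most $J$ agrees with $f$ at $\alpha q^n/2$ or more points.
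\end{thm}

\subsection{Branches}

A polynomial in $x=(x_1,\ldots,x_n)$ and $z$ has {\it bidegree} $(k,m)$ if its total degree in $x$ is $k$ and its degree in $z$ is $m$. We use the same term for polynomials in $t$ and $z$, and we compare bidegrees componentwise. By B\'ezout's theorem on $\PP^1\times\PP^1$, coprime polynomials in $t,z$ of bidegrees at most $(k,m)$ and $(k',m')$ have at most
\begin{equation}\label{eqBezout}
km'+k'm
\end{equation}
common zeros, counted with intersection multiplicities.

\begin{df}
A {\it branch} over a line $\ell$ is an irreducible curve $\Gamma\subset\ell\times\A^1$ over $\Omega$ whose irreducible equation $F(t,z)$ satisfies $\partial_zF\ne0$. Its bidegree is that of $F$. A point $y\in\Gamma$ is {\it simple} if $\partial_zF(y)\ne0$.
\end{df}

Thus a branch dominates $\ell$ and is separable over it. By \eqref{eqBezout}, a branch of bidegree at most $(D,m)$ has at most $2mD$ points which are not simple.

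Let $y=(x,z_0)$ be a simple point of $\Gamma$ and let $\ell=\ell(x,v)$. There is a unique series $z_v(t)\in\Omega[[t]]$ such that $z_v(0)=z_0$ and $F(t,z_v(t))=0$. We call it the {\it expansion} of $\Gamma$ at $y$ in the direction $v$. Note that $z_{sv}(t)=z_v(st)$ for $s\in\F_q^\times$. If $H(t,z)$ is not divisible by $F$, then the order of $H(t,z_v(t))$ is an intersection multiplicity, so it is bounded by \eqref{eqBezout}.

\begin{df}\label{DefMatrix}
Fix a power series $\sigma\in\Omega[[\xi_1,\ldots,\xi_n]]$ and an integer $J$. Denote by $\mathbf M_{k,m}(v)$ the matrix, in the monomial bases, of the linear map
$$H(t,z)\longmapsto H\big(t,\sigma(tv)\big)\bmod t^{J+1}$$
on polynomials of bidegree at most $(k,m)$.
\end{df}

The entries of this matrix are polynomials in $v$ of degree at most $J$.

\subsection{Restrictions of hypersurfaces to lines}

The next lemma is an effective Bertini theorem. Its proof combines the method of E.~Kaltofen \cite{Ka} with lemma \ref{LemmaRank}.

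\begin{lemma}\label{LemmaBertini}
Let $\Phi\in\Omega[x,z]$ be irreducible of bidegree $(k,m)$ with $\partial_z\Phi\ne0$, and let $0<\eta\le1$. Then for all but an $O(m^2k/(\eta q))$-fraction of lines $\ell$ we have
$$\Phi|_\ell=a(t)F(t,z),$$
where $a\ne0$ and $F$ is the equation of a branch with $\deg_zF=m$ and $\deg_tF\ge(1-\eta)k$.
\end{lemma}
\begin{proof}
If $k=0$, then $\Phi$ is linear and there is nothing to prove. Let $k\ge1$. The product of $\Res_z(\Phi,\partial_z\Phi)$ and the leading coefficient of $\Phi$ in $z$ is non-zero of degree at most $3km$. So it suffices to consider lines through a fixed point $x$ at which this product does not vanish. Then $\Phi(x,z)$ has $m$ simple roots. By Hensel's lemma, there is a series $\sigma$ with $\Phi(x+\xi,\sigma(\xi))=0$. Put $J=3km$.

The polynomial $\Phi(x+tv,z)$ is irreducible in $\Omega[v,t,z]$. Indeed, it is not divisible by $t$, and after inverting $t$ it is obtained from $\Phi$ by a change of variables. Hence it is irreducible in $\Omega(v)[t,z]$, where it has bidegree $(k,m)$. It divides no non-zero polynomial of bidegree at most $(2k,m-1)$ or at most $(k-1,m)$. By \eqref{eqBezout}, the matrices $\mathbf M_{2k,m-1}$ and $\mathbf M_{k-1,m}$ have zero kernel over $\Omega(v)$. Each of them has at most $3km$ columns.

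Now let $v\in\F_q^n\setminus0$, and let $F$ be the irreducible factor of $\Phi(x+tv,z)$ with $F(t,\sigma(tv))=0$. Since $\sigma(0)$ is a simple root, $F$ defines a branch. If $\deg_zF<m$, then $F,tF,\ldots,t^kF$ lie in the kernel of $\mathbf M_{2k,m-1}(v)$. If $\deg_tF<(1-\eta)k$, then more than $\eta k$ of the polynomials $t^iF$ lie in the kernel of $\mathbf M_{k-1,m}(v)$. By lemma \ref{LemmaRank}, these two events have probabilities $O(m^2k/q)$ and $O(m^2k/(\eta q))$.
\end{proof}

\begin{lemma}\label{LemmaInseparable}
Let $\Phi\in\Omega[x,z]$ be irreducible of bidegree $(k,m)$ with $\partial_z\Phi=0$. Then the hypersurface $\Phi=0$ contains a branch over at most an $O((m+1)k/q)$-fraction of lines.
\end{lemma}
\begin{proof}
If $m=0$, then $\Phi$ vanishes identically on each such line. Let $m\ge1$. Since $\Omega$ is perfect, some derivative $\partial_{x_i}\Phi$ is non-zero, and it is coprime to $\Phi$. Fix a point $x$ at which neither $\Res_z(\Phi,\partial_{x_i}\Phi)$ nor the leading coefficient of $\Phi$ vanishes. This excludes at most a $3km/q$-fraction of points. The hypersurface has at most $m$ points over $x$, and $\partial_{x_i}\Phi$ is non-zero at each of them. Hence for all but an $m/q$-fraction of $v$ the directional derivative $\partial_v\Phi$ is non-zero at all these points.

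Suppose that for such a $v$ the hypersurface contains a branch $\Gamma$ over $\ell(x,v)$. On $\Gamma$ we have $0=d\Phi=\partial_v\Phi\,dt$, and $dt\ne0$ by separability. So $\partial_v\Phi$ vanishes on $\Gamma$. But $\Gamma$ has a point over $x$, because the leading coefficient of its equation divides that of $\Phi(x+tv,z)$. This is a contradiction.
\end{proof}

\section{Gluing of branches}

In this section we prove the main technical theorem. A set $\Sigma\subset\F_q^n\times\Omega$ is called {\it $K$-valued} if it has at most $K$ points over each point of $\F_q^n$. Throughout the section $K$, $m$ and $D$ are positive integers.

\subsection{Formal gluing over a plane}

Suppose that a branch $\Gamma_\ell$ is chosen over each line $\ell$ of some set of lines. An {\it incidence} is a pair $(y,\ell)$ such that $y\in\Sigma$ is a simple point of $\Gamma_\ell$.

\begin{prop}\label{PropPlane}
Let $n=2$, let $\Sigma$ be $K$-valued, and let all $\Gamma_\ell$ have bidegree at most $(D,m)$. Let $0<\delta\le1$ and assume that $q\ge D\,(2Km/\delta)^c$. Then there are series $\sigma_y\in\Omega[[\xi_1,\xi_2]]$, $y\in\Sigma$, with the following property. For all but $\delta q^3$ incidences $(y,\ell)$, the expansion of $\Gamma_\ell$ at $y$ in a direction $v$ of $\ell$ equals $\sigma_y(tv)$.
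\end{prop}
\begin{proof}
Put
$$\rho=\frac{\delta}{6K},\qquad a=\Big\lceil\frac{816Km^2}{\rho^2}\Big\rceil,\qquad T=\frac{17KamD}{\rho^2}.$$
By the assumption on $q$, we have $T\le q$ and $\rho q\ge2$.

Consider the bipartite graph of incidences. It has at most $3Kq^2$ vertices. Delete vertices of degree less than $\rho q$ one by one, as long as there are any. This removes at most $\delta q^3/2$ incidences. From now on we work in the remaining graph.

Select each line independently with probability $T/q^2$. Fix a line $\ell$ and choose at least $\rho q/K$ points incident to it with distinct projections to $\ell$. Call such a point {\it covered} if it is incident to a selected line other than $\ell$. These events are independent, since they involve disjoint sets of lines. Each involves between $\rho q/2$ and $q$ lines, so it has probability at least $\rho T/(4q)$. Thus the number of covered points has mean
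$$\mu\ge\frac{\rho^2T}{4K}>4amD$$
and variance at most $\mu$. Call $\ell$ {\it successful} if it has more than $2amD$ covered points. By Chebyshev's inequality, $\ell$ is unsuccessful with probability at most $4/\mu\le1/a$. There are at most $2q^2$ lines. By Markov's inequality, we can fix a selection with at most $8T$ selected lines and at most $4q^2/a$ unsuccessful lines. Discard the incidences of the unsuccessful lines. There are at most $4Kq^3/a\le\delta q^3/4$ of them.

Polynomials in $x_1,x_2,z$ of bidegree at most $(aD,a)$ form a space of dimension greater than $a^3D^2/2$. By \eqref{eqBezout}, such a polynomial vanishes on $\Gamma_\ell$ once it vanishes at $2amD+1$ of its points. Since
$$8T(2amD+1)\le24TamD\le a^3D^2/2,$$
there is a non-zero $Q$ of bidegree at most $(aD,a)$ vanishing on the branches over all selected lines. It vanishes at the covered points, and therefore on the branches over all successful lines. We can assume that $Q$ is non-constant and has no multiple factors.

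A general linear combination of the partial derivatives of $Q$ is coprime to $Q$. Eliminating $z$, we see that the singular points of the surface $Q=0$ lie over the zeros of a non-zero polynomial of degree at most $2a^2D$. Hence at most $2Ka^2Dq$ points of $\Sigma$ are singular on this surface, and they have at most $4Ka^2Dq^2$ incidences. Discard these. After that, discard the incidence of each point which has only one incidence left. The last two steps discard at most $(4a^2D+1)Kq^2\le\delta q^3/4$ incidences.

Let $y=(x,z_0)$ be a point which still has an incidence. For each of its remaining lines $\ell(x,v)$ the expansion satisfies
\begin{equation}\label{eqOnQ}
Q\big(x+tv,z_v(t)\big)=0 .
\end{equation}
Therefore $\partial_vQ(y)+z_v'(0)\,\partial_zQ(y)=0$. This holds for two independent vectors $v$, and $y$ is a smooth point of the surface. Hence $\partial_zQ(y)\ne0$. Let $\sigma_y$ be the solution of $Q(x+\xi,\sigma_y(\xi))=0$ with $\sigma_y(0)=z_0$. By \eqref{eqOnQ} and the uniqueness in Hensel's lemma, $z_v(t)=\sigma_y(tv)$. For the other points choose $\sigma_y$ arbitrarily.
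\end{proof}

\subsection{Polynomial maps on a subset}

Let $W$ be a vector space over $\F_q$. By a polynomial map to $W$ we mean a polynomial with coefficients in $W$.

\begin{lemma}\label{LemmaSubset}
Let $A\subset\F_q^n$ be a set with $|A|=\alpha q^n>0$, let $u\colon A\to W$ be a map, and let $J\ge1$. Assume that $q\ge J\,(2/\alpha)^c$. Assume also that for at least half of the lines $L$ there is a polynomial map $u_L\colon L\to W$ of degree at most $J$ which differs from $u$ at no more than $\alpha q/32$ points of $A\cap L$. Then some polynomial map of degree at most $J$ agrees with $u$ at $\alpha q^n/4$ or more points of $A$.
\end{lemma}
\begin{proof}
We can assume that $W$ is finite-dimensional. By lemma \ref{LemmaSampling}, for any subset of $\F_q^n$ at most a $0.01$-fraction of lines meet it with a density differing from its total density by more than $0.01\alpha$. Hence there is a set $\mathcal L$, containing at least a $0.49$-fraction of all lines, such that for $L\in\mathcal L$ the map $u_L$ exists and agrees with $u$ at $0.95\alpha q$ or more points.

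Put $\gamma=\alpha/50$. There is a function $\F_q^n\setminus A\to\F_q$ which agrees with every polynomial of degree at most $J$ at fewer than $\gamma q^n$ points. Indeed, for a random function and a fixed polynomial this fails with probability at most $(3/(\gamma q))^{\gamma q^n}\le q^{-\gamma q^n/2}$. The number of polynomials is at most $q^{(J+1)q^{n-1}}$, and $\gamma q>2(J+1)$.

Let $\lambda$ be a linear form on $W$. Extend $\lambda\circ u$ to $\F_q^n$ by the function just constructed. Its average agreement on lines is at least $0.46\alpha$. By theorem \ref{ThmHKSS}, it agrees with a polynomial $p_\lambda$ of degree at most $J$ at $0.23\alpha q^n$ or more points. At least $0.2\alpha q^n$ of these points lie in $A$. All but a $0.01$-fraction of lines contain at least $0.19\alpha q$ of the latter points. Since $0.19\alpha q-\alpha q/32>J$, we obtain
\begin{equation}\label{eqLambda}
p_\lambda|_L=\lambda\circ u_L
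\end{equation}
for all $L\in\mathcal L$ outside a set containing at most a $0.01$-fraction of all lines.

For $s\in\F_q$ the polynomial $p_{\lambda+s\lambda'}-p_\lambda-sp_{\lambda'}$ vanishes on at least a $0.46$-fraction of lines, so it is zero. Thus $p_\lambda=\lambda\circ p$ for one polynomial map $p$. If $L\in\mathcal L$ and $p|_L\ne u_L$, then \eqref{eqLambda} fails for at least half of all $\lambda$. Hence such $L$ form at most a $0.02$-fraction of all lines. Averaging over the other lines of $\mathcal L$, we find that $p$ and $u$ agree at $0.47\cdot0.95\,\alpha q^n$ or more points.
\end{proof}

\subsection{Algebraization}

\begin{prop}\label{PropOne}
Let $\Sigma\subset\F_q^n\times\Omega$ be $K$-valued and let $q\ge D\,(2Km/\eps)^c$. Assume that over at least an $\eps$-fraction of lines there is a branch of bidegree at most $(D,m)$ containing at least $\eps q$ points of $\Sigma$. Then some non-zero polynomial of bidegree at most $(45m^2D,m)$ vanishes at $\eps^3q^n/(128Km)$ or more points of $\Sigma$.
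\end{prop}
\begin{proof}
Choose one such branch $\Gamma_\ell$ over each of these lines. It gives at least $\eps q-2mD\ge\eps q/2$ incidences. Put $J=7mD$ and $W=\Omega[t]/(t^{J+1})$. For $y\in\Sigma$ lying over $x$, let $A_y$ be the set of $v\ne0$ such that $(y,\ell(x,v))$ is an incidence, and let $\alpha_y=|A_y|/q^n$. For $v\in A_y$, let $u_y(v)\in W$ be the class of the expansion of $\Gamma_{\ell(x,v)}$ at $y$ in the direction $v$. Counting incidences, we obtain
$$q^{-n}\sum_{y\in\Sigma}\alpha_y\ge(1-q^{-n})\frac{\eps^2}{2}\ge\frac{\eps^2}{4}.$$

First, let us choose a point. Apply proposition \ref{PropPlane} with $\delta=\eps^2/800$ over every plane. Let $y\in\Sigma$ lie over $x$, and let $L\subset\F_q^n$ be a line not passing through $0$. Let $q\,\beta_y(L)$ be the number of $v\in A_y\cap L$ for which $(y,\ell(x,v))$ is one of the exceptional incidences of the plane $x+\mathrm{span}(L)$. At all other points of $A_y\cap L$ we have $u_y(v)=\sigma_y(tv)\bmod t^{J+1}$, where $\sigma_y$ is the series attached to this plane. The right-hand side is a polynomial map on $L$ of degree at most $J$.

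Let $\beta_y$ be the average of $\beta_y(L)$ over $L$. If $x$ and $L$ are random, then $x+\mathrm{span}(L)$ is a random plane and $x$ is a random point of it. Distinct $v\in L$ give distinct lines $\ell(x,v)$. Therefore $q^{-n}\sum_y\beta_y\le\delta$. Since $|\Sigma|\le Kq^n$, there is a point $y$ with
$$\alpha_y-100\beta_y\ge\frac{\eps^2}{8K}.$$
Fix this $y$ and its projection $x$, and put $\alpha=\alpha_y$. By Markov's inequality, $\beta_y(L)\le\alpha/32$ for at least a $0.68$-fraction of the lines not passing through $0$, hence for at least half of all lines. By lemma \ref{LemmaSubset}, there are $p_0,\ldots,p_J\in\Omega[v]$ of degree at most $J$ such that $u_y(v)=\sum_ip_i(v)t^i$ on a set $A'\subset A_y$ with $|A'|\ge\alpha q^n/4$.

Consider the sets $\F_q^\times v$ containing more than $J$ points of $A'$. Their union lies in $A_y$ and has at least $|A'|-2Jq^{n-1}\ge\alpha q^n/8$ elements. For $v$ in this union, the relation $z_{sv}(t)=z_v(st)$ shows that the polynomial $p_i(sv)$ in $s$ equals $s^i$ times the coefficient of $t^i$ in $u_y(v)$. Let $\sigma$ be the sum over $i$ of the homogeneous parts of degree $i$ of $p_i$. Then $u_y(v)=\sigma(tv)$ on the union. Denote by $F_v(t,z)$ the equation of $\Gamma_{\ell(x,v)}$. Passing to the most frequent value of $\deg_zF_v$, we obtain an integer $1\le m'\le m$ and a set $B$ such that
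$$|B|\ge\frac{\alpha q^n}{8m},\qquad u_y(v)=\sigma(tv)\ \text{ and }\ \deg_zF_v=m'\quad\text{for }v\in B .$$

Now consider the matrices of definition \ref{DefMatrix} for $\sigma$ and $J$. By \eqref{eqBezout} and the choice of $J$, for $v\in B$ and a polynomial $H$ of bidegree at most $(6D,m)$ we have
\begin{equation}\label{eqDivides}
H\big(t,\sigma(tv)\big)\equiv0\bmod t^{J+1}\quad\Longleftrightarrow\quad F_v\text{ divides }H .
\end{equation}
Thus $\mathbf M_{6D,m'-1}(v)$ has zero kernel for $v\in B$, and hence over $\Omega(v)$. The matrix $\mathbf M=\mathbf M_{3D,m'}$ has $R\le6m(D+1)$ columns, and its kernel at each $v\in B$ has dimension at least $2D+1$. Let $\mathcal K$ be its kernel over $\Omega(v)$ and let $\kappa=\dim\mathcal K$. If $\kappa\le D$, then lemma \ref{LemmaRank} gives $\alpha/(8m)\le6mJ/q$, which contradicts the assumption on $q$. Hence $\kappa\ge D+1$.

Let us describe $\mathcal K$. Let $H_1,H_2\in\mathcal K$ be non-zero, and let $h_1,h_2\in\Omega(v)[t]$ be their coefficients of $z^{m'}$. Since $\mathbf M_{6D,m'-1}$ has zero kernel, we have $h_1h_2\ne0$ and $h_2H_1-h_1H_2=0$. So all elements of $\mathcal K$ have the form $a(t)H_0$ with $a\in\Omega(v)[t]$, for one polynomial $H_0$ which is primitive over $\Omega(v)[t]$. The condition $aH_0\in\mathcal K$ amounts to an upper bound on the degree of $a$ and a lower bound on its order at $t=0$. Therefore $\mathcal K$ has a basis
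$$H,\ tH,\ \ldots,\ t^{\kappa-1}H,\qquad H=\sum_{i,j}h_{ij}(v)\,t^iz^j .$$
Normalize $H$ so that the $h_{ij}$ lie in $\Omega[v]$ and have no common factor. This determines $H$ up to a constant. For $s\in\Omega^\times$, the substitution $(v,t)\mapsto(sv,t/s)$ preserves $\sigma(tv)$, so it multiplies $H$ by a constant. Hence there is an integer $e$ such that each non-zero $h_{ij}$ is homogeneous of degree $e+i$.

Let us bound $e$. The Pl\"ucker coordinates of the above basis have no common factor in $\Omega[v]$. Indeed, modulo any prime element $H$ stays non-zero, so the $t^iH$ stay linearly independent. Up to signs, these coordinates are proportional to the complementary maximal minors of a matrix formed by $R-\kappa$ independent rows of $\mathbf M$. By coprimality, the minors are obtained from the coordinates by multiplication by a non-zero polynomial. Thus the coordinates have degree at most $RJ$. Choose $j$ such that $z^j$ occurs in $H$, and the largest $i$ with $h_{ij}\ne0$. The coordinate corresponding to the monomials $t^iz^j,\ldots,t^{i+\kappa-1}z^j$ is a triangular determinant equal to $h_{ij}^\kappa$. Consequently,
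$$e\le\deg h_{ij}\le RJ/\kappa\le6mJ=42m^2D .$$

Finally, define
$$\Phi(x+\xi,z)=\sum_{i,j}h_{ij}(\xi)\,z^j .$$
This polynomial is non-zero, because for fixed $j$ the non-zero $h_{ij}$ have distinct degrees. Its bidegree is at most $(45m^2D,m)$. We have $\Phi(x+tv,z)=t^eH$. By \eqref{eqDivides}, $\Phi$ vanishes on $\Gamma_{\ell(x,v)}$ for every $v\in B$. There are at least $|B|/q$ such lines, and each of their branches contains at least $\eps q-K\ge\eps q/2$ points of $\Sigma$ not lying over $x$. Altogether we obtain at least $\eps|B|/2\ge\eps^3q^n/(128Km)$ points.
\end{proof}

\begin{thm}\label{ThmGluing}
Let $\Sigma\subset\F_q^n\times\Omega$ be $K$-valued. Put $M=2Km/\eps$ and assume that $q\ge DM^c$. Then there is a list of at most $M^{O(1)}$ irreducible polynomials $\Phi_i$ with $\partial_z\Phi_i\ne0$, of bidegree at most $((1+\eps)D,m)$, such that all but an $\eps$-fraction of lines $\ell$ have the following property. If $F$ is the equation of a branch over $\ell$ of bidegree at most $(D,m)$ containing at least $\eps q$ points of $\Sigma$, then for some $i$ and some non-zero $a\in\Omega[t]$,
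$$\Phi_i|_\ell=a(t)F,\qquad\deg_z\Phi_i=\deg_zF,\qquad\deg_x\Phi_i\le(1+\eps)\deg_tF .$$
\end{thm}
\begin{proof}
As long as the set satisfies the assumption of proposition \ref{PropOne} with $\eps/2$ in place of $\eps$, remove from it the zeros of the polynomial given by that proposition. This stops after at most $1024K^2m/\eps^3$ steps. Let $\Sigma'$ be the remaining set and let $\Psi$ be the product of the polynomials used. The bidegree of $\Psi$ is at most $(M^{O(1)}D,M^{O(1)})$.

For all but an $\eps/2$-fraction of lines, every branch of bidegree at most $(D,m)$ contains fewer than $\eps q/2$ points of $\Sigma'$. Over such a line, a branch as in the statement contains more than $\eps q/2$ zeros of $\Psi$. By \eqref{eqBezout}, an irreducible factor of $\Psi$ vanishes on it.

Apply lemma \ref{LemmaInseparable}, or lemma \ref{LemmaBertini} with $\eta=\eps/2$, to each irreducible factor of $\Psi$. The exceptional lines form at most an $M^{O(1)}D/q\le\eps/2$ fraction. On the remaining lines a factor $\Phi$ vanishing on our branch satisfies $\partial_z\Phi\ne0$, and the branch is the one described in lemma \ref{LemmaBertini}. Since $(1-\eps/2)^{-1}\le1+\eps$, the three required relations hold. We take as the list the factors which occur in this way.
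\end{proof}

\subsection{Plane sections of sets}

\begin{thm}\label{ThmSets}
Let $N\ge3$, let $\Sigma\subset\F_q^N$ be a set with $|\Sigma|\le Kq^{N-1}$, and let $q\ge(2KD/\eps)^c$. Then for a random plane $\Lambda$,
$$\E\,w_D(\Sigma,\Lambda)\le w_D(\Sigma,\A^N)+\eps .$$
\end{thm}
\begin{proof}
Put $\eta=\eps/(4D)$ and $K'=\lceil K/\eta\rceil$. In each plane $\Lambda$ fix a curve $\Gamma_\Lambda$ attaining the maximum in $w_D(\Sigma,\Lambda)$. It has at most $Dq$ rational points. Choose a random plane $\Lambda$ and a random direction $\omega$ in it. Let $\Sigma_\omega$ be the set of $y\in\Sigma$ such that the line through $y$ in the direction $\omega$ contains at most $K'$ points of $\Sigma$.

For fixed $\Lambda$ and $y\in\Sigma\cap\Lambda$, the probability that $y\notin\Sigma_\omega$ is at most $|\Sigma\cap\Lambda|/(K'q)$. Since $\E|\Sigma\cap\Lambda|\le Kq$, we obtain
\begin{equation}\label{eqLoss}
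\E\,|\Gamma_\Lambda\cap(\Sigma\setminus\Sigma_\omega)|\le\eta Dq .
\end{equation}

For fixed $\omega$, choose coordinates $(x,z)$ on $\A^N=\A^{N-1}\times\A^1$ in which $\omega$ is the direction of $z$. Then $\Sigma_\omega$ is $K'$-valued, and $\Lambda=\ell\times\A^1$ for a random line $\ell$. Apply theorem \ref{ThmGluing} to $\Sigma_\omega$, with $m=D$ and with $\eta$ in place of $\eps$. Let $h_i(x)$ be the number of zeros of $\Phi_i$ in $\Sigma_\omega$ over $x$.

Besides the exceptional lines of that theorem, exclude three events: the total degree of some $\Phi_i$ drops on $\ell$; $\bar h_i(\ell)>\bar h_i+\eta$ for some $i$; the curve $\Gamma_\Lambda$ is not a branch over $\ell$. For each $i$, the first event forces a fixed non-zero polynomial of degree at most $D$ to vanish at the direction of $\ell$. The second is bounded by lemma \ref{LemmaSampling}. The third occurs for at most one $\omega$ in each $\Lambda$, since an irreducible polynomial in two variables over $\Omega$ has non-zero differential. In total we exclude an event of probability at most $2\eta$.

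Suppose that we are outside this event and $|\Gamma_\Lambda\cap\Sigma_\omega|\ge\eta q$. Then $\Phi_i|_\ell=a(t)F$ for some $i$, where $F$ is the equation of $\Gamma_\Lambda$. Since $\eta D<1$, we have $\deg_x\Phi_i\le\deg_tF$, so $a$ is constant. Hence $\Phi_i$ has total degree at most $D$, and $\bar h_i\le w_D(\Sigma,\A^N)$. Thus outside the excluded event we always have
$$|\Gamma_\Lambda\cap\Sigma_\omega|\le\big(w_D(\Sigma,\A^N)+\eta\big)q .$$
Together with \eqref{eqLoss}, this gives $\E\,w_D(\Sigma,\Lambda)\le w_D(\Sigma,\A^N)+\eta+3\eta D$.
\end{proof}

\section{Testing on projective varieties}

In this section $X\subset\PP^N$ is a projective variety over $\F_q$ of dimension $n\ge2$ and degree $\Delta$. We first treat the curves lying over lines for one finite projection, and then average over projections.

\subsection{Finite projections}

\begin{lemma}\label{LemmaProjection}
Let $l_0,\ldots,l_n$ be random linearly independent linear forms over $\F_q$. With probability at least $1-(\Delta+1)/(q-1)$, they define a finite separable morphism $\pi\colon X\to\PP^n$ of degree $\Delta$.
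\end{lemma}
\begin{proof}
The conclusion implies linear independence, so we may choose the forms independently at random. Suppose that $X\cap\{l_0=\ldots=l_{i-1}=0\}$ has pure dimension $n-i$. It has at most $\Delta$ geometric components. The span of each has dimension at least $n-i$, so $l_i$ vanishes on it with probability at most $q^{-(n-i+1)}$. Summing over $i$, we see that the forms have a common zero on $X$ with probability at most $\Delta/(q-1)$. Similarly, they have a common zero on the embedded tangent space at a fixed smooth geometric point with probability at most $1/(q-1)$. Outside these events $\pi$ is finite of degree $\Delta$ and \'etale at that point.
\end{proof}

Fix such a $\pi$, and let $\A^n=\{l_0\ne0\}$ with coordinates $x_i=l_i/l_0$. For a line $\ell\subset\A^n$, denote by $C_\ell$ the preimage of its closure.

\begin{lemma}\label{LemmaMinimal}
Let $G\in\Omega(X)$ be a root of an irreducible polynomial $\Phi=a_0z^e+\ldots+a_e\in\Omega[x,z]$.

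$1)$ The degree of $G$ equals $(\Delta/e)\deg_x\Phi$.

$2)$ The rational section $Gl_0^d$ of $\mathcal O(d)$ is regular on the normalization of $X_\Omega$ if and only if each $a_j/a_0$ is a polynomial of degree at most $jd$.

The same holds for an integral curve which is finite of degree $\Delta$ over the closure of a line.
\end{lemma}
\begin{proof}
Let $b\in\Omega$ be general. The norm of $b-G$ is $(\Phi(x,b)/a_0(x))^{\Delta/e}$. The polynomials $\Phi(x,b)$ and $a_0$ are coprime, and $\deg\Phi(x,b)=\deg_x\Phi\ge\deg a_0$. So the norm has degree $(\Delta/e)\deg_x\Phi$. The direct images of the divisors of zeros and of poles of $b-G$ have no common component, since $b-G$ vanishes on a given prime divisor for at most one $b$. Hence $G$ and the norm have the same degree. This proves item $1$.

On the chart $l_i\ne0$, the function $(l_0/l_i)^dG$ is regular on the normalization if and only if it is integral over the coordinate ring of the chart of $\PP^n$. This means that the coefficients $(l_0/l_i)^{jd}a_j/a_0$ of its minimal polynomial are regular. Item $2$ follows.
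\end{proof}

\subsection{Extension of functions from curves}

\begin{prop}\label{PropExtension}
Let $f$ be an $\Omega$-valued function on the rational points of $\pi^{-1}(\A^n)$. Let $1\le d\le D$ and $0<\eta\le1$. Put $M=2\Delta/\eta$ and assume that $q\ge DM^c$. Then there are an open set $U=\{r\ne0\}\subset\A^n_\Omega$ with $\deg r\le M^{O(1)}D$, over which $\pi$ is \'etale, and a set $\mathcal G$ of at most $M^{O(1)}$ regular functions on $\pi^{-1}(U)$, such that all but an $\eta$-fraction of lines $\ell$ have the following properties.

$1)$ We have $r|_\ell\ne0$, and $C_\ell$ is a geometrically irreducible curve.

$2)$ Let $g\in\Omega(C_\ell)$ be a function of degree at most $D$ which agrees with $f$ at $\eta q$ or more points. Then $g$ is the restriction of some $G\in\mathcal G$ of degree at most $(1+\eta)D$.

$3)$ If in addition $gl_0^d$ is regular on the normalization of $C_\ell$, then $Gl_0^d$ is regular on the normalization of $X_\Omega$.
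\end{prop}
\begin{proof}
Since $\pi$ is separable, there is a linear form $l$ over $\Omega$ such that $y=l/l_0$ generates $\Omega(X)$ over $\Omega(x)$. By lemma \ref{LemmaMinimal}, its minimal polynomial $\Theta(x,y)$ is monic in $y$ and has total degree $\Delta$.

The set $\Sigma=\{(\pi(P),f(P))\}$ is $\Delta$-valued. Apply theorem \ref{ThmGluing} to it with $K=m=\Delta$ and $\eps=\eta/(2\Delta)$, and let $\Phi_i$ be the resulting polynomials. For $b\in\Omega^\times$ put
$$R_i(x,w)=\Res_y\big(\Theta(x,y),\ \Phi_i(x,(w-y)/b)\big).$$
The roots of $R_i$ in $w$ are the sums $y'+bz'$, where $y'$ is a root of $\Theta$ and $z'$ is a root of $\Phi_i$. Choose $b$ such that these sums are distinct for each $i$. The bidegree of $R_i$ is at most $(\Delta(2D+\Delta),\Delta^2)$. Let $r$ be the product of the discriminant of $\Theta$ and of the leading coefficients and discriminants of all $R_i$ with respect to $w$.

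Over $U$ the hypersurface $\Theta=0$ is \'etale, hence normal. The finite birational map from $\pi^{-1}(U)$ to it is therefore an isomorphism. The scheme
$$V_i=\{(P,z)\in\pi^{-1}(U)\times\A^1\mid\Phi_i(\pi(P),z)=0\}$$
is finite \'etale over $U$, and $w=y+bz$ identifies it with the hypersurface $R_i=0$ over $U$. Its components correspond to the irreducible factors of $R_i$ involving $w$. A component of degree $\Delta$ over $U$ is the graph of a regular function on $\pi^{-1}(U)$. Let $\mathcal G$ be the set of all these functions.

Consider the lines $\ell$ which satisfy the conclusion of theorem \ref{ThmGluing} and the following conditions.
\begin{itemize}
\item[(a)] The restriction $r|_\ell$ is non-zero.
\item[(b)] The conclusion of lemma \ref{LemmaBertini}, with its parameter equal to $1$, holds for $\Theta$ and for all irreducible factors of the $R_i$ involving $w$.
\item[(c)] For every $\Phi_i=a_0z^e+\ldots+a_e$ and every $j$, if $a_j/a_0$ is not a polynomial of degree at most $jd$, then neither is its restriction to $\ell$.
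\end{itemize}
By lemmas \ref{LemmaBertini} and \ref{LemmaDivision}, conditions (a)--(c) exclude at most an $M^{O(1)}D/q\le\eta/2$ fraction of lines.

Each component of $C_\ell$ has dimension at least $1$ and $\pi$ is finite, so each component dominates $\ell$. By (a) and (b), $C_\ell$ is geometrically irreducible and generically \'etale of degree $\Delta$ over $\ell$. This proves item $1$.

Let $g$ be as in item $2$, and let $F(t,z)$ be its irreducible equation. By separability and lemma \ref{LemmaMinimal}, $F$ defines a branch of bidegree at most $(D,\Delta)$. It contains at least $\eta q/\Delta$ points of $\Sigma$. Hence $\Phi_i|_\ell=a(t)F$ for some $i$, with the relations between degrees given by theorem \ref{ThmGluing}. Thus the graph of $g$ over $\ell\cap U$ lies in a component $V$ of $V_i$. By (b), the part of $V$ over $\ell\cap U$ is irreducible, so it equals this graph. Therefore $V$ has degree $\Delta$ over $U$ and is the graph of some $G\in\mathcal G$ extending $g$. Item $1$ of lemma \ref{LemmaMinimal}, applied to $G$ and to $g$, gives $\deg G\le(1+\eta)\deg g$. This proves item $2$.

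Under the assumption of item $3$, lemma \ref{LemmaMinimal} applied to $g$ shows that each ratio $a_j/a_0$ of coefficients of $\Phi_i$ restricts to a polynomial of degree at most $jd$ on $\ell$. By (c), the ratio is itself such a polynomial. It remains to apply lemma \ref{LemmaMinimal} to $G$.
\end{proof}

\subsection{Sections and rational functions}

\begin{thm}\label{ThmSections}
Let $X$ be normal and let $q\ge d\,(2\Delta/\eps)^c$. Then for every word $f$ of degree $d$ and a random curve section $C$,
$$\big|\,\E\agr(f,C)-\agr(f,X)\,\big|\le\eps .$$
\end{thm}
\begin{proof}
Let $\eta$ be a sufficiently small absolute multiple of $\eps$. Choose random linearly independent forms $l_0,\ldots,l_n$ and a random line $\ell\subset\A^n$. The equations of $\ell$ define a subspace of codimension $n-1$ in $\PP^N$. Its distribution is invariant under $\mathrm{GL}_{N+1}(\F_q)$, hence uniform. By lemma \ref{LemmaProjection}, it suffices to prove that
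$$\E_\ell\agr(f,C_\ell)=\agr(f,X)+O(\eta)$$
for each fixed finite separable $\pi$. Apply proposition \ref{PropExtension} to the function $f/l_0^d$ with $D=d\Delta$.

First, let us count points. An integral projective curve of degree at most $\Delta$ has arithmetic genus at most $\Delta^2/2$. By Weil's bound for singular curves \cite{AP}, a geometrically irreducible $C_\ell$ satisfies $\big||C_\ell(\F_q)|-q-1\big|\le\Delta^2\sqrt q$. Apply lemma \ref{LemmaSampling} to the number of rational points in a fiber of $\pi$, and use one line which satisfies both its conclusion and item $1$ of proposition \ref{PropExtension}. The hyperplane $l_0=0$ contains at most $\Delta$ points of $C_\ell$ and at most $2\Delta q^{n-1}$ rational points of $X$. We obtain
\begin{equation}\label{eqCounts}
|C_\ell(\F_q)|=(1+O(\eta))q,\qquad|X(\F_q)|=(1+O(\eta))q^n,
\end{equation}
where the first equality holds whenever $C_\ell$ is geometrically irreducible.

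For $G\in\mathcal G$ and $x\in\F_q^n$, let $h_G(x)$ be the number of rational points of $\pi^{-1}(U)$ over $x$ at which $G=f/l_0^d$. By lemma \ref{LemmaSampling}, all but a $2\eta$-fraction of lines satisfy the conclusions of proposition \ref{PropExtension} together with $\bar h_G(\ell)\le\bar h_G+\eta$ for every $G\in\mathcal G$. Let $\ell$ be such a line. Suppose that a section of $\mathcal O(d)$ on $C_\ell$ agrees with $f$ at $\nu\ge2\eta q$ points. Its quotient by $l_0^d$ has degree at most $d\Delta$. So it extends to some $G\in\mathcal G$, and $Gl_0^d\in H^0(X,\mathcal O(d))\otimes\Omega$ because $X_\Omega$ is normal. At most $\Delta(\deg r+1)\le\eta q$ points of $C_\ell$ lie outside $\pi^{-1}(U)$. Therefore
\begin{equation}\label{eqNu}
\nu\le(\bar h_G+2\eta)q .
\end{equation}

Apply an $\F_q$-linear retraction $\Omega\to\F_q$ to $Gl_0^d$. The resulting section over $\F_q$ agrees with $f$ wherever $Gl_0^d$ does. Hence $\bar h_Gq^n\le\agr(f,X)\,|X(\F_q)|$. By \eqref{eqCounts} and \eqref{eqNu}, $\agr(f,C_\ell)\le\agr(f,X)+O(\eta)$ for all but a $2\eta$-fraction of lines.

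Conversely, take a global section attaining $\agr(f,X)$, and let $h(x)$ be the number of points over $x$ at which it agrees with $f$. By \eqref{eqCounts}, $\bar h\ge\agr(f,X)-O(\eta)$. Restrict this section to $C_\ell$. By lemma \ref{LemmaSampling} and \eqref{eqCounts}, $\agr(f,C_\ell)\ge\agr(f,X)-O(\eta)$ for all but a $2\eta$-fraction of lines.
\end{proof}

\begin{thm}\label{ThmRational}
Let $q\ge D\,(2\Delta/\eps)^c$. Then for every $f\colon X(\F_q)\to\Omega$ and a random curve section $C$,
$$\E\rat_D(f,C)\le\rat_{(1+\eps)D}(f,X)+\eps .$$
\end{thm}
\begin{proof}
Choose $\eta$ and fix $\pi$ as in the previous proof. Apply proposition \ref{PropExtension} to $f$ with $d=1$, and define $h_G$ by the condition $G=f$. The estimates \eqref{eqCounts} did not use normality. For all but a $2\eta$-fraction of lines, a function of degree at most $D$ on $C_\ell$ which agrees with $f$ at $\nu\ge2\eta q$ points extends to some $G\in\mathcal G$ of degree at most $(1+\eta)D$, and \eqref{eqNu} holds. Since $\bar h_Gq^n\le\rat_{(1+\eps)D}(f,X)\,|X(\F_q)|$, the assertion follows from \eqref{eqCounts}.
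\end{proof}

\begin{cor}\label{CorQueries}
Under the assumptions of theorem \ref{ThmSections}, there is a randomized test which reads at most $d\Delta+2$ values of a word $f$, always accepts if $f$ is a global section, and accepts any $f$ with probability at most $\agr(f,X)+2\eps$.
\end{cor}
\begin{proof}
Choose a random curve section $C$. Accept unless $C$ is a geometrically irreducible curve with at least $d\Delta+2$ rational points. By the proof of theorem \ref{ThmSections}, we accept at this stage with probability at most $\eps$. Otherwise choose a random sequence of $d\Delta+2$ distinct rational points of $C$, and accept if $f$ agrees at all of them with an element of $H^0(C,\mathcal O(d))$.

Two sections which agree at $d\Delta+1$ points agree on $C_{\mathrm{red}}$. So the first $d\Delta+1$ values determine at most one function on $C(\F_q)$ coming from a section. The probability that $f$ agrees with it at the last point is at most $\agr(f,C)$. It remains to apply theorem \ref{ThmSections}.
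\end{proof}

\end{document}
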